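\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\newcommand\sF{\mathcal{F}}
\newcommand\sX{\mathcal{X}}
\newcommand\goes{\rightsquigarrow}
\newcommand\co[1]{\overline{#1}}

\title{A faster algorithm for cutwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a randomized algorithm that computes the cutwidth of an $n$-vertex graph in time $O(2^{n-n/\log^7 n})$. To our knowledge, this is the first superpolynomial improvement for general graphs over the classical $2^n n^{O(1)}$-time dynamic program. For graphs of minimum degree $\Omega(n)$ we obtain deterministic time $O((2-\varepsilon)^n)$.
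\end{abstract}

\section{Introduction}
Our subject is one of the basic NP-complete graph layout problems.
\begin{problem}[\textsc{Cutwidth}]\label{prob:cw}
The input is a simple graph $G=(V,E)$ on $n$ vertices and an integer $w$. Is there an ordering of $V$ in which every prefix is joined to the remaining vertices by at most $w$ edges?
\end{problem}

Dynamic programming over subsets, in the style of Bellman and of Held and Karp \cite{Bel62,HK62}, solves Problem~\ref{prob:cw} in time $O^*(2^n)$ \cite{BFKKT12}.\footnote{The notation $O^*$ hides factors polynomial in $n$. Logarithms are to base $2$.} The same bound has been beaten for pathwidth \cite{KKKTT16} and for Hamiltonicity (see \cite{KKN26}). For cutwidth it has remained the best known \cite{CLPPS14,BFIS25}.

One would ultimately like time $(2-\varepsilon)^n$. We are not aware of any algorithm for general graphs that saves even a superpolynomial factor over $2^n$. We will save a factor of $2^{n/\mathrm{polylog}(n)}$.

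\paragraph{Related work.}
Cygan, Lokshtanov, Pilipczuk, Pilipczuk and Saurabh \cite{CLPPS14} solve \textsc{Cutwidth} in time $O^*(2^k)$ on graphs with a vertex cover of size $k$. This beats $2^n$ when $G$ has a large independent set. Bentert, Fomin, Inamdar and Saurabh \cite{BFIS25} beat $2^n$ on all graphs, but return only a constant-factor approximation.

The recently announced refutations of the Exponential Time Hypothesis have led to subexponential algorithms for other problems with a $2^n$-time dynamic program, such as $k$-set cover and Hamiltonicity \cite{KKN26}. Those algorithms first reduce to sparse instances. We know of no such reduction for cutwidth, where every edge counts, and we do not use these results.

A related approach is the $k$-set cover algorithm of Alman, Li and Pratt \cite{ALP26}. They merge the pieces of a solution into three parts, and tabulate candidates for the parts, each of which has fewer than $n/2$ elements. The pieces can be merged in many ways, so one may insist that a part avoids a random set $S$. An algebraic subroutine then matches up the tables on a restricted universe. Tables for sets of size below $n/2$ are used similarly in \cite{NPSW21,Pra26}.

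\paragraph{Our results.}
We use such a three-part split, and such tables, for orderings.
\begin{theorem}\label{thm:main}
\textsc{Cutwidth} has a randomized algorithm with one-sided error that runs in time $O(2^{n-n/\log^7 n})$ and exponential space.
\end{theorem}
\begin{theorem}\label{thm:dense}
For every $\delta>0$ there is an $\varepsilon>0$ such that \textsc{Cutwidth} on graphs of minimum degree at least $\delta n$ has a deterministic algorithm running in time $O((2-\varepsilon)^n)$.
\end{theorem}

We split an ordering into a beginning, a short middle and an end, and look at a prefix $X$ that stops in the middle. There are two cases. In the first, the trace of $X$ on a random set $S$ is partly determined by the rest of $X$, so there are few candidates for $X$. In the second, the ordering can be rearranged so that its beginning and its end each avoid a set with a very short description. Both tables then live on restricted universes, and we match them by fast matrix multiplication, whose role resembles that of the subset convolution in \cite{ALP26}.

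Several ingredients are borrowed. The exchange rule in Lemma~\ref{lem:delete} is standard for width problems \cite{CLPPS14,KKKTT16}. Our encoding of $X$ follows the satisfiability coding lemma \cite{PPZ99}. Describing a set by a small sample goes back to \cite{KW82,AKK99}, and the use of matrix multiplication for cuts is due to Williams \cite{Wil05}. The main new step is the dichotomy in Lemma~\ref{lem:dichotomy}.

Theorem~\ref{thm:main} falls short of lowering the base of the exponent, so the following question is still open.
\begin{question}
Is there an $\varepsilon>0$ such that \textsc{Cutwidth} can be solved in time $O((2-\varepsilon)^n)$ on all graphs?
\end{question}

\section{Preliminaries}

Fix $G$ and $w$, and a numbering of $V$ to which the word ``first'' refers. The binary entropy function is denoted by $H$. For $Z\subseteq V$, let $\co Z=V\setminus Z$, let $\partial(Z)$ be the number of edges between $Z$ and $\co Z$, and let $d_Z(v)$ be the number of neighbors of $v$ in $Z$. The \emph{margin} of $Z$ at $v$ is
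\[ m_Z(v)=d_Z(v)-d_{\co Z}(v)=2d_Z(v)-d_V(v). \]
It can only increase when $Z$ grows, and
\begin{equation}\label{eq:step}
\partial(Z+v)=\partial(Z)-m_Z(v)\quad(v\notin Z),\qquad \partial(Z-v)=\partial(Z)+m_Z(v)\quad(v\in Z).
\end{equation}
A set $Z$ is \emph{$c$-closed} if $m_Z(v)\le c$ for all $v\notin Z$. \emph{Closed} means $3$-closed.

Write $Y\goes Z$ if $Z$ can be obtained from $Y$ by adding one vertex at a time, with $\partial\le w$ on every set of this chain, including $Y$ and $Z$. This is equivalent to $\co Z\goes\co Y$. Call $Z$ \emph{reachable} if $\emptyset\goes Z$, and \emph{good} if both $Z$ and $\co Z$ are reachable. The good sets are exactly the prefixes of orderings of width at most $w$, so our task is to decide whether a good set exists. The usual dynamic program finds all reachable members of a downward-closed family $\mathcal D$ in time $O^*(|\mathcal D|)$.

A set $F\subseteq V$ is a \emph{window} for $X$ if $\emptyset\goes X\setminus F\goes X$. We do not require $F\subseteq X$.

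\begin{lemma}\label{lem:delete}
If $Z$ is reachable, $v\in Z$ and $m_Z(v)\le0$, then $Z-v$ is reachable.
\end{lemma}
\begin{proof}
Delete $v$ from every set of a chain from $\emptyset$ to $Z$. If $v\in P\subseteq Z$, then $m_P(v)\le0$, so $\partial(P-v)\le\partial(P)$ by \eqref{eq:step}.
\end{proof}

We rely on two known algorithms.
\begin{theorem}[\cite{CLPPS14}]\label{thm:vc}
Given a vertex cover of $G$ of size $k$, \textsc{Cutwidth} can be solved deterministically in time $O^*(2^k)$.
\end{theorem}
\begin{theorem}[\cite{Str69}]\label{thm:mm}
Two $N\times N$ integer matrices can be multiplied with $O(N^{2.81})$ arithmetic operations.
\end{theorem}

\section{The algorithm}\label{sec:main}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $n$ is large. Set
\[ q=\lceil(\log n)^{1.1}\rceil,\qquad \rho=q^{-3},\qquad a=\lfloor n/2-n/q^3\rfloor,\qquad t=\lfloor n/(5\log n)\rfloor. \]
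Let $\Theta=\{q^4,2q^4,4q^4,\dots\}$, ending with the first term that is at least $n$. Note that $|\Theta|\le\log n$ and $\log n\cdot\log q=o(q)$.

To \emph{trim} a set, repeatedly delete from the current set $Z$ its first vertex with $m_Z(v)\le0$. The trimming \emph{succeeds} if we get down to $a$ vertices, at which point we stop.

The algorithm searches two families of sets, both built from seeds. A \emph{seed} is a tuple $(W_\theta)_{\theta\in\Theta}$ of vertex sets, each of size at most $2\rho n$. It gives each $v\in V$ a \emph{level} $\kappa(v)$. This is the largest $\theta\in\Theta$ with $d_{W_\theta}(v)\ge2\rho q\theta$, or $0$ if there is none. The number of seeds is $2^{O(\rho n\log q\log n)}=2^{o(n/q^2)}$.

\paragraph{The family $\sX(S)$.}
Given $S\subseteq V$, a seed and a bit string, the following \emph{decoder} builds a set $K$, starting from $K=\emptyset$. To \emph{read} a vertex is to consume the next bit and to put the vertex in $K$ if that bit is $1$. A vertex is \emph{undecided} until it is read or put in $K$. Within each step, vertices are read in increasing order.
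\begin{enumerate}
\item Read all vertices outside $S$.
\item For each $\theta\in\Theta$ in decreasing order, do the following round. Put in $K$ all undecided vertices with $m_K(v)>3$. Then read all undecided vertices of level $\theta$.
\item Read the remaining undecided vertices and output $K$.
\end{enumerate}
Let $\sX(S)$ consist of the outputs over all seeds and all strings of length $\lfloor n-n/(128q^2)\rfloor$. Runs that exhaust their string produce no output.

\paragraph{The family $\sF$.}
A \emph{description} consists of a seed, a set $I$ of at most $5n/q$ vertices with a label from $\Theta$ on each, a set $J$ of at most $10n/q$ vertices, a set $W'$ of at most $2\rho n$ vertices, and a vertex $u$. Let $\lambda(v)$ be the label of $v$ if $v\in I$, and $\max\{\kappa(v),q^4\}$ otherwise. Put
\[ \Phi(J,W')=J\cup\{v\in V: d_{W'}(v)\ge2\rho\lambda(v)\}. \]
Start from $\Phi(J-u,W'-u)+u$, and add vertices of $\Phi(J,W')$ in increasing order until the set has size $t$. Let $\sF$ consist of all sets of size $t$ obtained in this way. The number of descriptions is $2^{O(n\log q/q)}=2^{o(t)}$.

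\begin{algorithm}
\caption{Deciding whether $G$ has cutwidth at most $w$.}\label{alg:main}
\If{$G$ has an independent set of size at least $n/q^6$\label{line:is}}{Answer using Theorem~\ref{thm:vc}, and stop.}
Tabulate the reachable sets of size at most $a$\label{line:table}\;
\ForEach{$Z$ of size $n-a$ such that $\co Z$ is reachable\label{line:trim}}{Accept if trimming $Z$ succeeds and ends in a reachable set.}
Form $S$ by picking each vertex independently with probability $1/(64q)$\;
\ForEach{$X\in\sX(S)$ with $a\le|X|\le n-a$\label{line:list}}{Accept if $X$ is good.}
\ForEach{$F_1,F_2\in\sF$\label{line:windows}}{Accept if, for some $X$, $F_1$ is a window for $X$ and $F_2$ is a window for $\co X$.}
Reject.
\end{algorithm}

\paragraph{Correctness.}
The loops at lines~\ref{line:list} and~\ref{line:windows} accept only if there is a good set. The same holds at line~\ref{line:trim}. There $\partial(Z)\le w$, and trimming never increases $\partial$, so the trimmed set $Y$ satisfies $Y\goes Z$. Hence Algorithm~\ref{alg:main} never accepts a no-instance.

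Now suppose that a good set exists and that every independent set has size less than $n/q^6$. We begin by finding a good set on both sides of which no vertex has a strong preference for the other side.

\begin{lemma}\label{lem:stable}
Let $0\le a<n/2$ be any integer, and suppose that a good set exists. Then there is a good set of size $n-a$ whose trimming succeeds, or there is a good set $X$ with $a\le|X|\le n-a$ such that $X$ and $\co X$ are both closed.
\end{lemma}
\begin{proof}
Among the orderings of width at most $w$, take one whose prefixes $P_0,\dots,P_n$ minimize $\sum_jn^{\partial(P_j)}$. We claim that for every $i$, one of $P_i$ and $\co{P_i}$ is $1$-closed.

If not, there are $u\in P_i$ and $v\notin P_i$ with $m_{P_i}(u)\le-2$ and $m_{P_i}(v)\ge2$. Say that they occupy positions $k\le i$ and $\ell>i$. Move $v$ to position $i$ and $u$ to position $i+1$, keeping the order of the other vertices. Only the prefixes with indices $k\le j<\ell$ change. They become
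\[ P_{j+1}-u\quad(k\le j<i),\qquad P_i-u+v\quad(j=i),\qquad P_{j-1}+v\quad(i<j<\ell). \]
By \eqref{eq:step} and the monotonicity of margins, their values of $\partial$ are at most $\partial(P_{j+1})-2$, $\partial(P_i)-2$ and $\partial(P_{j-1})-2$, respectively. For the middle one we used $m_{P_i-u}(v)\ge0$. All of these values are at most $\max_{k\le j<\ell}\partial(P_j)-2$. So the width does not increase and the sum decreases, a contradiction. This proves the claim.

Suppose that one of $P_{n-a}$ and $\co{P_a}$ is $1$-closed, and trim it. Every set we pass through is reachable by Lemma~\ref{lem:delete}, and its complement is reachable because $\partial$ never increases. Every such set is also $1$-closed, since margins only decrease and a deleted vertex has margin at most $0$. If the trimming succeeds, we are done. Otherwise it stops at a set $X$ with $m_X(v)\ge1$ for all $v\in X$, so $\co X$ is closed too.

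In the remaining case, the claim shows that $P_a$ is $1$-closed, while $P_{n-a}$ is not. Take $a\le i<n-a$ such that $P_i$ is $1$-closed and $P_{i+1}$ is not. Then $\co{P_{i+1}}$ is $1$-closed, so every $u\in P_i$ has $m_{P_i}(u)\ge m_{P_{i+1}}(u)-2\ge-3$. Hence $X=P_i$ works.
\end{proof}

In the first case of Lemma~\ref{lem:stable}, the trimmed set is reachable by Lemma~\ref{lem:delete}, and the loop at line~\ref{line:trim} accepts. For the second case we need samples that estimate degrees.

\begin{lemma}\label{lem:sample}
For every family $\mathcal R$ of at most $n+1$ subsets of $V$, there is a set $W$ with $|W|\le2\rho n$ such that, for all $R\in\mathcal R$, all $v\in V$ and all integers $q^4\le\theta\le n^2$,
\[ d_R(v)\ge4\theta\ \Longrightarrow\ d_{R\cap W}(v)\ge2\rho\theta\ \Longrightarrow\ d_R(v)>\theta. \]
\end{lemma}
\begin{proof}
Put each vertex in $W$ independently with probability $\rho$. By the Chernoff bounds, each implication fails with probability at most $e^{-\rho\theta/3}\le e^{-q/3}=n^{-\omega(1)}$, and the size bound fails with probability at most $e^{-\rho n/3}$. A union bound finishes the proof.
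\end{proof}

\begin{lemma}\label{lem:dichotomy}
Let $X$ be closed and reachable, with $|X|\ge t$. Then $X\in\sX(S)$ with probability $1-o(1)$ over $S$, or some $F\in\sF$ is a window for $X$.
\end{lemma}
\begin{proof}
We choose a seed for $X$ by going through $\Theta$ in decreasing order. When we come to $\theta$, the earlier choices already determine which vertices have level at most $\theta$. So we can define
\[ R_\theta=\{u\in X:\kappa(u)\le\theta\text{ and }m_X(u)\le\theta\}, \]
and let $W_\theta=R_\theta\cap W$, with $W$ obtained by applying Lemma~\ref{lem:sample} to $\{R_\theta\}$. That lemma, used with $q\theta$ in place of $\theta$, gives for all $v\in V$ and $\theta\in\Theta$
\begin{align}
\kappa(v)=\theta\ &\Longrightarrow\ d_{R_\theta}(v)>q\theta,\label{eq:many}\\
\kappa(v)<\theta\ &\Longrightarrow\ d_{R_\theta}(v)<4q\theta.\label{eq:few}
\end{align}

The sets $R_\theta$ grow with $\theta$, and the largest of them is $X$. For $v\in X$, let $\tau(v)$ be the least $\theta$ with $v\in R_\theta$. Then $m_X(v)\le\tau(v)$ and $\kappa(v)\le\tau(v)$. Call $v$ \emph{regular} if $\kappa(v)=\tau(v)$, and \emph{exceptional} otherwise.

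By \eqref{eq:few}, the exceptional vertices with $\tau(v)=q^4$ induce a graph of maximum degree less than $4q^5$. As all independent sets have size less than $n/q^6$, there are at most $4n/q$ such vertices. Call the other exceptional vertices \emph{firm}. A firm vertex $v$ has $\kappa(v)\le\tau(v)/2$ and lies outside $R_{\tau(v)/2}$, so
\begin{equation}\label{eq:firm}
m_X(v)>\tau(v)/2.
\end{equation}

\medskip\noindent\emph{Case 1: at least $n/q$ vertices are firm.}
By \eqref{eq:few}, a firm vertex $v$ has at most $\tau(v)/16$ neighbors in $S\cap R_{\tau(v)}$ in expectation, and $\tau(v)\ge q^4$. By the Chernoff bounds, with probability $1-o(1)$ the set $S$ contains at least $n/(128q^2)$ firm vertices, and
\begin{equation}\label{eq:noise}
d_{S\cap R_{\tau(v)}}(v)\le\tau(v)/8\qquad\text{for every firm }v.
\end{equation}

Fix such an $S$. Run the decoder on our seed, answering each read according to membership in $X$. We always have $K\subseteq X$, because $m_K(v)>3$ implies $m_X(v)>3$ and $X$ is closed. Hence the output is $X$.

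We show by induction that $X\setminus K\subseteq S\cap R_\theta$ at the start of round $\theta$. This is clear for the largest $\theta$. Suppose that it holds for some $\theta>q^4$, and let $v\in S\cap X$ have $\tau(v)=\theta$. If $v$ is regular, it has level $\theta$ and is in $K$ by the end of the round. If $v$ is firm, then at the start of the round \eqref{eq:firm} and \eqref{eq:noise} give
\[ m_K(v)\ge m_X(v)-2d_{S\cap R_\theta}(v)>\theta/2-\theta/4>3. \]
So $v$ is in $K$ after the first half of the round. This completes the induction.

A firm vertex $v\in S$ therefore enters $K$ by round $\tau(v)$. As $\kappa(v)<\tau(v)$, it is never read. The decoder thus consumes at most $n-n/(128q^2)$ bits, and $X\in\sX(S)$.

\medskip\noindent\emph{Case 2: fewer than $n/q$ vertices are firm.}
There are now at most $5n/q$ exceptional vertices. We delete the vertices of $X$ one at a time, keeping the remaining set reachable. Let $T_s$ consist of the first $s$ deleted vertices. For $v\in X\setminus T_s$,
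\begin{equation}\label{eq:free}
d_{T_s}(v)\ge\tau(v)\ \Longrightarrow\ m_{X\setminus T_s}(v)=m_X(v)-2d_{T_s}(v)\le0.
\end{equation}
If some remaining vertex has $d_{T_s}(v)\ge4\tau(v)$, we delete it next, as Lemma~\ref{lem:delete} allows. Otherwise we delete the last vertex added in some chain from $\emptyset$ to $X\setminus T_s$, and we call this vertex \emph{hard}.

We bound the number of hard vertices by charging. Let $v$ be hard and regular, and let $\theta=\tau(v)$. When $v$ is deleted, fewer than $4\theta$ of its neighbors are gone. By \eqref{eq:many}, at least $(q-4)\theta$ of its neighbors in $R_\theta$ remain. Let $v$ send a charge of $1/\tau(u)\ge1/\theta$ to each such neighbor $u$, for a total of at least $q-4$.

Whenever $u$ is charged, fewer than $4\tau(u)$ of its neighbors are gone, since otherwise the step would not be hard. Immediately afterwards one more of its neighbors is deleted. So $u$ is charged at most $4\tau(u)$ times and receives at most $4$ in total. It follows that the set $J^*$ of hard vertices satisfies
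\[ |J^*|\le\frac{4n}{q-4}+\frac{5n}{q}\le\frac{10n}{q}. \]

Let $I$ be the set of exceptional vertices, labeled by $\tau$. Then $\lambda$ agrees with $\tau$ on $X$. Apply Lemma~\ref{lem:sample} to $\{T_0,\dots,T_{|X|}\}$ to get a set $W^*$, and put
\[ \Phi_s=\Phi(J^*\cap T_s,\,W^*\cap T_s). \]
These sets grow with $s$, and $\Phi_0=\emptyset$. By the first implication of Lemma~\ref{lem:sample}, $T_s\subseteq\Phi_s$. By the second implication and \eqref{eq:free}, every $v\in(\Phi_s\cap X)\setminus T_s$ has $m_{X\setminus T_s}(v)\le0$.

Let $s$ be the least index with $|\Phi_s|\ge t$. It exists because $|X|\ge t$. Let $u$ be the $s$th deleted vertex. The description formed by our seed, $I$, $J^*\cap T_s$, $W^*\cap T_s$ and $u$ produces a set $F\in\sF$ with
\[ T_s\subseteq\Phi_{s-1}+u\subseteq F\subseteq\Phi_s. \]
Starting from $X\setminus T_s$, delete the vertices of $(F\cap X)\setminus T_s$ in any order. Each has margin at most $0$ when it is deleted, so Lemma~\ref{lem:delete} keeps the set reachable. We have passed from $X$ to $X\setminus F$ through reachable sets, so $F$ is a window for $X$.
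\end{proof}

Let $X$ be as in the second case of Lemma~\ref{lem:stable}, and apply Lemma~\ref{lem:dichotomy} to both $X$ and $\co X$. If its first alternative holds for either set, the loop at line~\ref{line:list} accepts with probability $1-o(1)$. Otherwise the loop at line~\ref{line:windows} accepts.

\paragraph{Running time.}
The test inside the last loop ranges over all $2^n$ sets $X$, so we have to carry it out in bulk.

\begin{lemma}\label{lem:batch}
Given $F_1,F_2\subseteq V$ of size $t$, we can decide in time $O^*(2^{n-0.19t})$ whether there is an $X$ such that $F_1$ is a window for $X$ and $F_2$ is a window for $\co X$.
\end{lemma}
\begin{proof}
Let $A=F_1\setminus F_2$, $B=F_2\setminus F_1$ and $U=V\setminus(F_1\cup F_2)$. With $r=|A|=|B|\le t$, we have $|U|=n-t-r$. Let $Y,X_A,X_B,X_0$ be the traces of $X$ on $U,A,B,F_1\cap F_2$. The required conditions are
\[ Y\cup X_B\text{ is reachable},\qquad (U\setminus Y)\cup(A\setminus X_A)\text{ is reachable},\qquad X\setminus F_1\goes X\goes X\cup F_2. \]
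The first two concern only subsets of $V\setminus F_1$ and of $V\setminus F_2$, so we can tabulate them in time $O^*(2^{n-t})$. For each $Y\subseteq U$, record them as $0/1$ vectors $\mathbf b_Y$ and $\mathbf a_Y$, indexed by $X_B$ and $X_A$ respectively. Let $C_Y$ be the $0/1$ matrix whose entry at $(X_A,X_B)$ says whether the third condition holds for some $X_0$. We must decide whether $\mathbf a_Y^{\top}C_Y\mathbf b_Y>0$ for some $Y$.

The third condition involves only sets $Y\cup T$ with $T\subseteq F_1\cup F_2$, and
\begin{equation}\label{eq:type}
\partial(Y\cup T)=\partial(Y)+\partial(T)-2\sum_{v\in T}d_Y(v).
\end{equation}
So $C_Y$ depends only on the \emph{type} of $Y$, which consists of $\partial(Y)$ and the numbers $d_Y(v)$ for $v\in F_1\cup F_2$. There are at most $n^{2t+2}\le n^22^{0.4n}$ types. For each type that occurs, we compute the matrix by dynamic programming in time $O^*(2^{3t})$.

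Sort the sets $Y$ by type, and cut each type into blocks of at most $2^r$ sets. This gives at most $2^{n-t-2r}+n^{2t+2}$ blocks. One product of $2^r\times2^r$ matrices yields $C_Y\mathbf b_Y$ for all $Y$ in a block, after which we take the inner products with the vectors $\mathbf a_Y$. By Theorem~\ref{thm:mm}, the total time is
\[ O^*\bigl(2^{n-t+0.81r}\bigr)+2^{0.4n+O(t)}=O^*(2^{n-0.19t}).\qedhere \]
\end{proof}

We now add up the costs.
\begin{itemize}
\item Exhaustive search at line~\ref{line:is} takes time $2^{o(n)}$, and the call to Theorem~\ref{thm:vc} takes time $O^*(2^{n-n/q^6})$.
\item Line~\ref{line:table} and the loop at line~\ref{line:trim} take time $O^*\bigl(\binom n{\le a}\bigr)$. By Hoeffding's inequality, $\binom n{\le a}\le2^ne^{-2n/q^6}$.
\item We list $\sX(S)$ in time $2^{n-n/(128q^2)+o(n/q^2)}$. To test whether one of its members $X$ is reachable, we extend the table of line~\ref{line:table} to the subsets of $X$ with more than $a$ elements. There are at most $\binom n{\le n-2a}=2^{o(n/q^2)}$ of these. We test $\co X$ in the same way. So the loop at line~\ref{line:list} takes time $2^{n-\Omega(n/q^2)}$.
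\item By Lemma~\ref{lem:batch}, the loop at line~\ref{line:windows} takes time $2^{n-0.19t+o(t)}$.
\end{itemize}
The sum is $O^*(2^{n-n/q^6})$. Since $q^6=O(\log^{6.6}n)$, this is $O(2^{n-n/\log^7n})$, with room to amplify the success probability and to try every $w\le n^2$.
\end{proof}

\section{Dense graphs}
The windows above have size $O(n/\log n)$ because a type records one exact degree for each window vertex. When all degrees are linear, approximate values suffice for almost all of these vertices.

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
We may assume that $\delta\le1$ and that $n$ is large. Choose constants $0<\gamma\le\delta/10$ with $H(2\gamma)\le\delta/100$, and $0<\eta<1/6$ with $H(3\eta)\le\gamma/2$. Set
\[ a=\lfloor(1/2-\eta)n\rfloor,\qquad t=\lfloor\delta n/10\rfloor,\qquad b=\lfloor n/\log^2n\rfloor,\qquad \xi=\delta b/10. \]

A \emph{sketch} of a nonempty set $Z$ consists of $|Z|$ and a sequence of $\lceil\log^6n\rceil$ elements of $Z$. It estimates $d_Z(v)$ by $|Z|$ times the fraction of the sequence that is adjacent to $v$. The empty set has one sketch, with all estimates equal to $0$. By Hoeffding's inequality, every set has an \emph{accurate} sketch, meaning one with error at most $\xi$ for all $v$. There are only $2^{o(n)}$ sketches, so we can find an accurate one by exhaustive search.

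We first run line~\ref{line:table} and the loop at line~\ref{line:trim} with the new value of $a$, in time $O^*(2^{H(1/2-\eta)n})$. As before, we accept only when a good set exists. By Lemma~\ref{lem:stable}, it remains to detect a good set $X$ with $a\le|X|\le n-a$ such that $X$ and $\co X$ are closed. Let
\[ I_1=\{v\in X:m_X(v)>5\xi\},\qquad I_2=\{v\in\co X:m_{\co X}(v)>5\xi\}. \]
We run one search for each of the following two cases.

\paragraph{Many large margins.}
Suppose that $|I_1|\ge\gamma n$. The case $|I_2|\ge\gamma n$ is the same with $\co X$ in place of $X$. Take an accurate sketch of $X$, and let $K$ be the set of vertices whose estimated margin exceeds $3\xi$. Margins are estimated to within $2\xi$ and $X$ is closed, so $I_1\subseteq K\subseteq X$.

We go through all sketches whose set $K$ has size at least $\gamma n$. For each one, we test every superset of $K$ of size between $a$ and $n-a$ for being good, as at line~\ref{line:list}. This takes time $2^{(1-\gamma+H(3\eta))n+o(n)}\le2^{(1-\gamma/2)n+o(n)}$.

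\paragraph{Few large margins.}
Suppose that $|I_1|,|I_2|<\gamma n$. Let $T_1$ and $T_2$ consist of the last $b$ vertices added in chains from $\emptyset$ to $X$ and to $\co X$, respectively. We have $\sum_vd_{T_i}(v)\ge\delta bn$, so at least $\delta n/2$ vertices have $d_{T_i}(v)\ge\delta b/2=5\xi$.

Among the vertices outside $I_1\cup I_2\cup T_1\cup T_2$, let $A$ be the first $t$ with $d_{T_1}(v)\ge5\xi$, and let $B$ be the first $t$ outside $A$ with $d_{T_2}(v)\ge5\xi$. There are enough such vertices, since $\delta n/2-2\gamma n-2b\ge2t$. The tuple $(T_1,T_2,A,B)$ is determined by $T_1$, $T_2$ and $I_1\cup I_2$. It therefore has at most $2^{H(2\gamma)n+o(n)}$ possible values, and we try them all.

Let $U=V\setminus(T_1\cup T_2\cup A\cup B)$, and write $X=Y\cup T_1\cup X_A\cup X_B$ with $Y\subseteq U$, $X_A\subseteq A$ and $X_B\subseteq B$. Fix an accurate sketch of each $Y\subseteq U$. Let $\widehat m$ denote a margin computed with the estimate of $d_Y$ in place of $d_Y$. We search for $(Y,X_A,X_B)$ such that
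\begin{enumerate}
\item[(i)] $Y\cup X_B$ and $(U\setminus Y)\cup(A\setminus X_A)$ are reachable;
\item[(ii)] $X\setminus T_1\goes X\goes X\cup T_2$;
\item[(iii)] $\widehat m_{X\setminus T_1}(v)\le-2\xi$ for $v\in X_A$, and $\widehat m_{X\cup T_2}(v)\ge2\xi$ for $v\in B\setminus X_B$.
\end{enumerate}
Our set $X$ passes this test. Indeed, (ii) holds by the choice of $T_1$ and $T_2$. The true margins in (iii) are at most $-5\xi$ and at least $5\xi$, respectively. This gives (iii), and it gives (i) by Lemma~\ref{lem:delete}.

Conversely, any triple that passes yields a good set. By (iii), the true margins are at most $0$ and at least $0$, respectively. So deleting $X_A$ from $X\setminus T_1$, or adding $B\setminus X_B$ to $X\cup T_2$, never increases $\partial$. Together with (i) and (ii), this gives a chain from $\emptyset$ to $V$.

The search proceeds as in Lemma~\ref{lem:batch}, with $r=t$. The type of $Y$ now consists of $\partial(Y)$, the sketch of $Y$, and the numbers $d_Y(v)$ for $v\in T_1\cup T_2$. So there are $2^{o(n)}$ types. We also try all $n^{O(1)}$ values of the two sums $\sum_{v\in X_A}d_Y(v)$ and $\sum_{v\in X_B}d_Y(v)$. We enforce these values, together with (i), in the vectors $\mathbf a_Y$ and $\mathbf b_Y$. By \eqref{eq:type}, conditions (ii) and (iii) then depend only on $X_A$, $X_B$, the two sums and the type of $Y$.

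Each tuple $(T_1,T_2,A,B)$ thus costs $2^{n-0.19t+o(n)}$, and this case takes time
\[ 2^{n-0.19t+H(2\gamma)n+o(n)}\le2^{(1-0.009\delta)n+o(n)}. \]
Every stage runs in time $2^{(1-c)n}$ for a constant $c>0$ that depends only on $\delta$, which proves the theorem.
\end{proof}

\section*{AI Disclosure}
The results and the text of this paper were produced by an AI model. The proofs have not been independently checked.

\begin{thebibliography}{BFKKT12}

\bibitem[AKK99]{AKK99}
S.~Arora, D.~Karger and M.~Karpinski.
Polynomial time approximation schemes for dense instances of NP-hard problems.
\emph{J. Comput. Syst. Sci.} 58, 1999.

\bibitem[ALP26]{ALP26}
J.~Alman, B.~Li and K.~Pratt.
An algorithm for $k$-set cover.
arXiv:2608.08328, 2026.

\bibitem[Bel62]{Bel62}
R.~Bellman.
Dynamic programming treatment of the travelling salesman problem.
\emph{J. ACM} 9, 1962.

\bibitem[BFIS25]{BFIS25}
M.~Bentert, F.~V. Fomin, T.~Inamdar and S.~Saurabh.
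Exponential-time approximation (schemes) for vertex-ordering problems.
In \emph{ITCS}, 2025.

\bibitem[BFKKT12]{BFKKT12}
H.~L. Bodlaender, F.~V. Fomin, A.~M. C.~A. Koster, D.~Kratsch and D.~M. Thilikos.
A note on exact algorithms for vertex ordering problems on graphs.
\emph{Theory Comput. Syst.} 50, 2012.

\bibitem[CLPPS14]{CLPPS14}
M.~Cygan, D.~Lokshtanov, M.~Pilipczuk, M.~Pilipczuk and S.~Saurabh.
On cutwidth parameterized by vertex cover.
\emph{Algorithmica} 68, 2014.

\bibitem[HK62]{HK62}
M.~Held and R.~M. Karp.
A dynamic programming approach to sequencing problems.
\emph{J. SIAM} 10, 1962.

\bibitem[KKKTT16]{KKKTT16}
K.~Kitsunai, Y.~Kobayashi, K.~Komuro, H.~Tamaki and T.~Tano.
Computing directed pathwidth in $O(1.89^n)$ time.
\emph{Algorithmica} 75, 2016.

\bibitem[KKN26]{KKN26}
T.~Koana, S.~Kumabe and J.~Nederlof.
Subexponential-time algorithms for $k$-set cover and Hamiltonicity via containers.
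arXiv:2612.05927, 2026.

\bibitem[KW82]{KW82}
D.~J. Kleitman and K.~J. Winston.
On the number of graphs without 4-cycles.
\emph{Discrete Math.} 41, 1982.

\bibitem[NPSW21]{NPSW21}
J.~Nederlof, J.~Pawlewicz, C.~M.~F. Swennenhuis and K.~W\k{e}grzycki.
A faster exponential time algorithm for bin packing with a constant number of bins via additive combinatorics.
In \emph{SODA}, 2021.

\bibitem[PPZ99]{PPZ99}
R.~Paturi, P.~Pudl\'ak and F.~Zane.
Satisfiability coding lemma.
\emph{Chicago J. Theoret. Comput. Sci.}, 1999.

\bibitem[Pra26]{Pra26}
K.~Pratt.
Breaking the $2^n$ barrier for graph $k$-coloring.
arXiv:2607.27159, 2026.

\bibitem[Str69]{Str69}
V.~Strassen.
Gaussian elimination is not optimal.
\emph{Numer. Math.} 13, 1969.

\bibitem[Wil05]{Wil05}
R.~Williams.
A new algorithm for optimal 2-constraint satisfaction and its implications.
\emph{Theoret. Comput. Sci.} 348, 2005.

\end{thebibliography}

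\end{document}
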